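\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,parsep=0pt}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}

\title{$\tau$-Tilting finiteness of group algebras of $p$-solvable groups\\ and of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
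In this paper, we study the conjecture of Hiramae and Kozakai that a group algebra in characteristic $p$ is $\tau$-tilting finite only if the $p$-hyperfocal subgroup is cyclic, dihedral, semidihedral or generalized quaternion. We prove the conjecture for all $p$-solvable groups, and we show that it is false in general. For every prime $p\neq3$, infinitely many simple groups $\SU_3(q)$ are counterexamples, among them $\SU_3(3)$ for $p=2$ and $\SU_3(4)$ for $p=5$. These groups also show that derived equivalences between symmetric algebras need not preserve $\tau$-tilting finiteness, which answers a question of Miyamoto and Wang.
\end{abstract}

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$. All groups are finite, and all algebras and modules are finite dimensional over $k$, apart from polynomial rings and lifts to characteristic zero.

An algebra is \textit{$\tau$-tilting finite}, in the sense of Demonet, Iyama and Jasso \cite{DIJ}, if it has finitely many basic support $\tau$-tilting modules, or equivalently finitely many bricks. Eisele, Janssens and Raedschelders \cite{EJR} proved that tame blocks of group algebras have this property. Combining this with work of Koshio and Kozakai \cite{KK}, Hiramae and Kozakai \cite{HK} obtained the ``if'' part of the following statement and conjectured the ``only if'' part. Recall that a \textit{$p$-hyperfocal subgroup} of a group $G$ is a Sylow $p$-subgroup of $O^p(G)$.

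\begin{conj}[\cite{HK}]\label{conj}
Let $R$ be a $p$-hyperfocal subgroup of $G$. Then $kG$ is $\tau$-tilting finite if and only if $R$ is cyclic, or $p=2$ and $R$ is dihedral (possibly of order four), semidihedral or generalized quaternion.
\end{conj}

The cases known to us all have the form $P\rtimes H$, with $P$ a $p$-group and $H$ a $p'$-group. The paper \cite{HK} treats abelian $H$ when $P$ is abelian, and most cases with $H$ abelian and $C_P(H)\leq\Phi(P)$. The main theorem of Hiramae \cite{H} treats $(\mathbb{Z}/m\mathbb{Z})^n\rtimes H$, where $H$ is a $p'$-subgroup of $\mathfrak{S}_n$ and the $p$-part of $m$ is at least $n$. Our first result contains all of these cases.

\begin{thm}[See Theorem \ref{mainA}]
Let $G$ be a $p$-solvable group with $p$-hyperfocal subgroup $R$. Then $kG$ is $\tau$-tilting finite if and only if $R$ is cyclic, or $p=2$ and $R$ is isomorphic to $C_2\times C_2$ or $Q_8$.
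\end{thm}

In particular, we settle the groups of \cite{H} with $H$ a $p'$-group for all $m$ and $n$ (Corollary \ref{wreath}). Our second result disproves Conjecture \ref{conj} for general groups.

\begin{thm}[See Theorem \ref{mainB}]
Let $q$ be a prime power with $3\nmid q+1$. Assume that $p\geq5$ and $p\mid q+1$, or that $p=2$ and $4\mid q+1$. Then $k\SU_3(q)$ is $\tau$-tilting finite, although the $p$-hyperfocal subgroup of $\SU_3(q)$ is not one of those in Conjecture \ref{conj}.
\end{thm}

Miyamoto and Wang \cite[Question 1.1]{MW} asked whether $\tau$-tilting finiteness is a derived invariant of symmetric algebras, and proved that it is for algebras of polynomial growth. Together with a derived equivalence of Kunugi and Waki \cite{KW}, our two theorems give a negative answer.

\begin{cor}[See Corollary \ref{derived}]
For every $p\geq5$, there are two derived equivalent blocks of group algebras of which exactly one is $\tau$-tilting finite.
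\end{cor}

For the first theorem, we show that $\tau$-tilting finiteness of $kG$ strongly restricts the McKay quivers attached to normal subgroups of $G$, and we then classify the possible quivers by character theory. We use the Feit--Thompson theorem and the list of finite linear groups of degree three, but not the classification of finite simple groups. For the second theorem, we start from Hiss's description \cite{Hi} of the permutation module of $\SU_3(q)$ on isotropic points, and we cover the real Grothendieck group of the principal block by explicit $g$-cones. We do not know whether Conjecture \ref{conj} holds for $p=3$, and we do not propose a criterion valid for all groups.

\medskip
\noindent\textbf{Notation.} Modules are left modules, except in Section 5. We write $D$ for the $k$-dual. For two-term complexes $X,Y$ of projective modules, concentrated in degrees $-1$ and $0$, we put $E(X,Y):=\Hom(X,Y[1])$, computed in the homotopy category. Modules over a $p'$-group $L$ are identified with their Brauer characters, which are ordinary characters of $L$. We write $\langle-,-\rangle$ and $\|-\|$ for the inner product and the norm of characters, and $\chi_+$ and $\chi_-$ for the symmetric and the exterior square of a character $\chi$.

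\section{Preliminaries}

In this section, $\Lambda$ is an algebra, and we collect the facts from $\tau$-tilting theory that we need.

\subsection{Two-term presilting complexes}

A two-term complex $T$ is \textit{presilting} if $E(T,T)=0$. Its \textit{$g$-cone} is the cone in $K_0(\Lambda\textrm{-proj})\otimes\mathbb{R}$ spanned by the classes of its direct summands. We call $\theta\in K_0(\Lambda\textrm{-proj})$ \textit{rigid} if it is the class of a two-term presilting complex. Such a complex can be chosen so that its two terms have no common indecomposable summand \cite[Proposition 2.5]{AIR}.

We regard $\theta$ as an additive function on modules by $[P](X)=\dim\Hom(P,X)$. A module $X\neq0$ is \textit{$\theta$-stable} if $\theta(X)=0$ and $\theta(X')<0$ for all submodules $0\neq X'\subsetneq X$. A nonzero map between $\theta$-stable modules is an isomorphism.

For two-term complexes $T$ and $T'$, we have
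\begin{equation}\label{E}
E(T,T')\cong\mathrm{Cok}\bigl(\Hom(T^0,H^0T')\to\Hom(T^{-1},H^0T')\bigr).
\end{equation}
It follows that the image of a rigid class in the Grothendieck group of a quotient algebra is rigid. If $\Lambda$ is symmetric, then for every module $X$ we have
\begin{equation}\label{AR}
[T](X)=\dim\Hom(H^0T,X)-\dim\Hom(X,H^{-1}T),\qquad E(T,T)\cong D\Hom(H^0T,H^{-1}T).
\end{equation}

\subsection{$\tau$-Tilting finite algebras}

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(\cite{DIJ})} If $\Lambda$ is $\tau$-tilting finite, then $\Lambda\textup{-mod}$ has only finitely many torsion classes, and all quotients of $\Lambda$ are $\tau$-tilting finite.
\item \textup{(\cite[Theorem 4.7]{As})} $\Lambda$ is $\tau$-tilting finite if and only if the $g$-cones of two-term presilting complexes cover $K_0(\Lambda\textup{-proj})\otimes\mathbb{R}$.
\item \textup{(\cite[Theorem 11]{EJR})} If $I$ is an ideal generated by central elements of $\rad\Lambda$, then the support $\tau$-tilting modules of $\Lambda$ and of $\Lambda/I$ are in bijection.
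\item \textup{(\cite[Proposition 2.15]{HK})} The ``if'' part of Conjecture \ref{conj} holds.
\end{enumerate}
\end{thm}

The indecomposable summands of a silting complex give a basis of $K_0(\Lambda\textrm{-proj})$ by \cite[Theorem 2.27]{AI}. Hence (b) implies that every class is rigid when $\Lambda$ is $\tau$-tilting finite.

\section{Normal subgroups and $\tau$-tilting finiteness}

Throughout this section, \textit{$G$ is a group such that $kG$ is $\tau$-tilting finite}, and $N$ is a normal subgroup of $G$. The first lemma is in the spirit of \cite{KK}, where $G$-invariant support $\tau$-tilting $kN$-modules are studied.

\begin{lem}\label{inv}
\begin{enumerate}
\item Let $\mathcal{S}$ be a $G$-stable set of isoclasses of nonzero $kN$-modules with no nonzero maps between distinct members. Then $\mathcal{S}$ is finite.
\item If $\theta\in K_0(kN\textup{-proj})$ is $G$-invariant, then $(G:N)\theta$ is rigid.
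\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\Sigma\subset\mathcal{S}$ be $G$-stable. The $kG$-modules $X$ with $\Hom_{kN}(X,Z)=0$ for all $Z\in\Sigma$ form a torsion class. For $Z\in\mathcal{S}$, this class contains $\Ind_N^GZ$ if and only if $Z\notin\Sigma$. Hence $\mathcal{S}$ has finitely many orbits by Theorem \ref{known} (a).

(b) Take a two-term presilting complex $T$ over $kG$ with class $\Ind_N^G\theta$, so that $[T](X)=\theta(\Res X)$. By \eqref{AR}, $\theta$ is positive on nonzero $kG$-quotients of $H^0T$ and negative on nonzero $kG$-submodules of $H^{-1}T$.

Let $\mathcal{T}$ consist of the $kN$-modules all of whose quotients have $\theta\geq0$, and $\mathcal{F}$ of those all of whose nonzero submodules have $\theta<0$. This is a torsion pair \cite[Section 3.1]{BKT}. It is $G$-stable, so the torsion part of the restriction of a $kG$-module is a $kG$-submodule. Therefore $\Res H^0T\in\mathcal{T}$ and $\Res H^{-1}T\in\mathcal{F}$. By \eqref{AR}, $\Res T$ is presilting, and its class is $(G:N)\theta$.
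\end{proof}

From now on, let $N=Q\rtimes K$ with $Q$ a $p$-group and $K$ a $p'$-group, and put $V:=Q/\Phi(Q)$. The group $G$ acts on $\Irr K=\Irr(N/Q)$. We fix a summand $W$ of the $kK$-module $k\otimes_{\mathbb{F}_p}V$ such that \textit{the character $\chi$ of $W$ is $G$-invariant and has no trivial constituent}, and we put $L:=K/C_K(W)$. Then $G$ acts on $\Irr L$.

A $K$-stable complement of $\rad^2kV$ in $\rad kV$ gives a $K$-equivariant isomorphism from $\Sym(k\otimes V)/(v^p\mid v\in k\otimes V)$ to $kV$. Hence there is a surjection
$$kN\twoheadrightarrow B\rtimes L,\qquad B:=\Sym(W)/(w^p\mid w\in W).$$
The projective $B\rtimes L$-modules are the $B\otimes X$ for $kL$-modules $X$.

For disjoint subsets $I,J\subset\Irr L$, let $\Gamma(I,J)$ be the bipartite graph with $\langle\chi\phi,\psi\rangle$ edges between $\phi\in I$ and $\psi\in J$. Thus the neighbours of $\phi\in I$ are constituents of $\chi\phi$, and those of $\psi\in J$ are constituents of $\bar\chi\psi$. We write $\Gamma(I,-)$ or $\Gamma(-,J)$ when the other set is the complement. The next lemma is an invariant form of one half of Adachi's criterion \cite{Ad}.

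\begin{lem}\label{graph}
If $I$ or $J$ is $G$-stable, then every component of $\Gamma(I,J)$ is a Dynkin graph of type $A$, $D$ or $E$. In particular, it has no cycle or multiple edge, no vertex of degree $\geq4$, and at most one vertex of degree $3$.
\end{lem}
\begin{proof}
We may assume that $I\cup J=\Irr L$, so that $G$ acts on the graph. If the assertion fails, then the adjacency matrix has a nonnegative eigenvector with eigenvalue $\geq2$, which we can average over $G$. Thus the Tits form is not positive definite on $G$-invariant vectors. Being rational, it is $\leq0$ at a nonzero invariant integer vector, whose entries we may replace by their absolute values. We obtain $G$-invariant characters $\alpha$ and $\beta$, supported on $I$ and $J$ and not both zero, with
$$\langle\chi\alpha,\beta\rangle\geq\|\alpha\|^2+\|\beta\|^2.$$
After scaling, $\alpha-\beta$ is rigid by Lemma \ref{inv} (b). So over $(k\oplus W)\rtimes L$ there is a presilting complex $f:T^{-1}\to T^0$ whose terms have tops $\beta$ and $\alpha$.

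The space $\Hom(T^{-1},T^0)$ lies in degree one and has dimension $\langle\chi\alpha,\beta\rangle$. The map $(u,v)\mapsto uf-fv$ from $\End(T^0)\oplus\End(T^{-1})$ onto this space kills $(1,1)$ and the degree one part. Hence $\langle\chi\alpha,\beta\rangle<\|\alpha\|^2+\|\beta\|^2$, a contradiction.
\end{proof}

\begin{lem}\label{square}
Let $p$ be odd and let $\phi\neq\psi$ be in $\Irr L$. Assume that $\phi$ is $G$-invariant and $\langle\chi\phi,\phi\rangle=0$.
\begin{enumerate}
\item We have $\langle\chi_+\phi,\psi\rangle\leq1$.
\item If $\langle\chi\psi,\psi\rangle=0$, then $\psi$ is not a constituent of both $\chi\phi$ and $\chi_+\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ and $S'$ afford $\phi$ and $\psi$. Consider the $kN$-modules of a given dimension which have top $S$ and contain $S$ once as a composition factor. A nonzero map between them is surjective, so there are finitely many by Lemma \ref{inv} (a).

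Let $Z$ be the quotient of $B\otimes S$ by its part of degree $\geq3$ and the $\phi$-isotypic part of degree two. It has top $S$ and contains $S$ once, so distinct submodules of $Z$ give nonisomorphic quotients. Therefore $Z$ has finitely many submodules, and it has no subquotient $S'\oplus S'$.

This proves (a), since the degree two part of $B$ affords $\chi_+$. If (b) fails, take a copy $Y$ of $S'$ in degree one. The submodule $WY$ has no factor $S'$, so the socle of $Z/WY$ contains $S'\oplus S'$.
\end{proof}

The last lemma uses the odd zigzag cycles of \cite{HK}. The additional point is the choice of a $G$-invariant stability condition.

\begin{lem}\label{cycle}
Let $\lambda\neq\mu$ be nontrivial linear characters of $K$ such that $\{\lambda,\mu\}$ is $G$-stable and $\lambda$ is a power of $\delta:=\lambda\mu^{-1}$. Let $K$ act on $x$ and $y$ by $\lambda$ and $\mu$. Then the surjection $kN\to kK$ does not factor through a surjection onto $k[x,y]/(x,y)^3\rtimes K$.
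\end{lem}
\begin{proof}
Suppose that it does. Let $r$ be the order of $\delta$, and write $\lambda=\delta^u$ and $\mu=\delta^{u-1}$ with $2\leq u\leq r-1$. Exchanging $\lambda$ and $\mu$ replaces $u$ by $r+1-u$, so we may assume that $2u-1\leq r$.

If $G$ fixes $\lambda$ and $\mu$, put $\eta:=1$. Otherwise $G$ acts on $\langle\delta\rangle$ through inversion, so $\lambda\mu=1$ and $r=2u-1$. In this case, take $\eta\in\langle\delta\rangle$ with $\eta^2\delta^{u+1}=1$.

For $t\in k^\times$, let $X_t$ have a basis $v_1,\dots,v_{2u-1}$, where $K$ acts on $v_j$ by $\eta\delta^j$ and
$$xv_1=tv_{u+1},\qquad xv_j=v_{j+u}\quad(2\leq j\leq u-1),\qquad yv_j=v_{j+u-1}\quad(1\leq j\leq u).$$
All other products are zero. Then $x^2,xy,yx$ and $y^3$ act as zero, so $X_t$ is a $kN$-module. The characters $\eta\delta^j$ are distinct, and the nonzero products form an unoriented cycle through all the $v_j$. Hence the $X_t$ are pairwise nonisomorphic.

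Give weight $1$ to the $x$-arrows and to $v_1\to v_u$, and weight $3$ to the other $y$-arrows. Let $\theta(\eta\delta^j)$ be the weight leaving $v_j$ minus the weight entering $v_j$, and let $\theta$ vanish on the other simple modules. The value of $\theta$ on a submodule is minus the total weight entering it, so $X_t$ is $\theta$-stable.

Explicitly, $\theta(\eta\delta^j)$ is $2$ for $j=1,u$, is $4$ for $1<j<u$, and is $-4$ for $j>u$. When $G$ acts by inversion, it sends $j$ to $u+1-j$ modulo $r$. So $\theta$ is $G$-invariant in both cases. The $\theta$-stable modules now contradict Lemma \ref{inv} (a).
\end{proof}

\section{When $kG$ is $\tau$-tilting finite for $p$-solvable $G$}

In the first two subsections, we keep the assumptions and the notation of Section 3.

\subsection{Abelian actions}

\begin{prop}\label{abelian}
Assume that $L$ is abelian and that $W$ is defined over $\mathbb{F}_p$. Then $\dim W\leq1$, or $p=2$ and $\dim W=2$.
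\end{prop}
\begin{proof}
Let $\Omega$ be the set of constituents of $\chi$, which is $G$-stable. Lemma \ref{graph} for $\Gamma(\{1\},\Omega)$ shows that $\chi$ is multiplicity free and $\#\Omega\leq3$.

Let $p=2$ and $\#\Omega=3$. Squaring permutes $\Omega$ without fixed points, so $\Omega=\{\lambda,\lambda^2,\lambda^4\}$ with $\lambda$ of order $7$. Then $\Gamma(\Omega,\{\lambda^3,\lambda^5,\lambda^6\})$ is a hexagon, which is impossible.

Let $p$ be odd and $\Omega=\{\lambda_1,\lambda_2,\lambda_3\}$. By Lemma \ref{square} (b) for $\phi=1$, no member of $\Omega$ is a product of two members. Hence $\lambda_1\lambda_2^{-1},\lambda_1\lambda_3^{-1}\notin\Omega$. So $1$ and $\lambda_1$ are adjacent vertices of degree $3$ in $\Gamma(-,\Omega)$, which is impossible.

Finally, let $p$ be odd, $\Omega=\{\lambda,\mu\}$ and $I:=\langle\lambda\mu^{-1}\rangle$. If $\lambda\notin I$, then $\Gamma(I,\lambda I)$ is a cycle. If $\lambda\in I$, then Lemma \ref{cycle} gives a contradiction, because $B$ surjects onto $k[x,y]/(x,y)^3$.
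\end{proof}

\subsection{Nonabelian actions}

\begin{prop}\label{simple}
If $W\neq0$, then $L$ is not a direct product of nonabelian simple groups.
\end{prop}
\begin{proof}
Suppose that it is. Then $p$ is odd by the Feit--Thompson theorem, and the nontrivial irreducible characters of $L$ have degree at least $3$. Shrinking $W$, we may assume that $\chi=\chi_1+\dots+\chi_c$ is the sum over one $G$-orbit $J$ of irreducible characters, of degree $n$ say.

\medskip
\textit{Step 1: $c=1$.} Suppose that $c\geq2$. Write $\bar\chi\chi_i=1+\psi_i+\rho_i$, where $\rho_i$ collects the constituents in $J$. Since $\psi_i(1)\equiv-1\pmod n$, we have $\psi_i\neq0$. In $\Gamma(-,J)$, the vertex $1$ is adjacent to every $\chi_i$, and the $\psi_i$ are $G$-conjugate. By Lemma \ref{graph}, we get $c=2$ (otherwise the graph contains a cycle or $\widetilde{E}_6$), and $\psi_1,\psi_2$ are distinct and irreducible.

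Counting degrees modulo $n$, we see that $\psi_i$ occurs in $\chi_i\bar\chi_i$. Hence $\chi_1\bar\chi_2$ and its complex conjugate $\chi_2\bar\chi_1$ have all their constituents in $J$, so $\bar J=J$. As $\psi_1\neq\psi_2$, we have $\bar\chi_1\neq\chi_2$, and so $\chi_2$ is real. Thus $\chi_1\chi_2=m_1\chi_1+m_2\chi_2$ with $m_1+m_2=n\geq3$. But $\chi_1\chi_2$ is contained in $\chi_+$, contrary to Lemma \ref{square} (a) for $\phi=1$.

\medskip
\textit{Step 2: the tensor square.} Put $a_\pm:=\langle\chi_\pm,\chi\rangle$ and $a:=a_++a_-$. We have $a_+\leq1$ by Lemma \ref{square} (a). By Lemma \ref{graph} for $\Gamma(\{\chi\},-)$ and $\Gamma(-,\{\chi\})$, the character $\chi^2-a\chi$ is multiplicity free, and
$$\chi\bar\chi=1+a\chi+\psi,$$
where $\psi$ is multiplicity free with at most two constituents. Let $\nu$ be the Frobenius--Schur indicator, extended linearly. The mean of $|\chi(g^2)|^2$ over $L$ is $\nu(\chi\bar\chi)$. It also equals $\|\chi_+-\chi_-\|^2=\|\chi\bar\chi\|^2-4a_+a_-$. Hence
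\begin{equation}\label{FS}
(a_+-a_-)^2+\|\psi\|^2=a\,\nu(\chi)+\nu(\psi),
\end{equation}
where $\nu(\psi)\leq\|\psi\|^2$. If $\nu(\chi)=-1$, this gives $a=0$. If $\nu(\chi)=0$, it shows that all constituents of $\psi$ are real. Then again $a=0$, since otherwise $\bar\chi$ occurs in $\psi$. If $\nu(\chi)=1$, it gives $(a_+-a_-)^2\leq a$, so $a_-\leq3$.

\medskip
\textit{Step 3: if $\chi$ is real, then $n=3$.} Suppose that $n\geq4$. Write $\psi=\psi_++\psi_-$ with $\psi_\pm$ contained in $\chi_\pm$. We have $\psi_+\neq0$, because $\chi_+(1)>1+n$.

Assume first that $\psi_-=0$. Then $\chi_-=a_-\chi$ and $n=2a_-+1\in\{5,7\}$. For $g\neq1$ and $x:=\chi(g)$, we get
$$n-\chi(g^2)=(n-x)(1+x).$$
The inequality $1-\cos2t\leq4(1-\cos t)$ gives $0\leq n-\chi(g^2)\leq4(n-x)$, so $-1\leq x\leq3$. If $x\geq1$, then $\chi(g^2)=x(x-n+1)<-1$, which we have just excluded. So all Galois conjugates of the algebraic integer $x$ lie in $[-1,1)$, and $x\in\{0,-1\}$. The orthogonality relations now give $|L|=n^2+n<60$, which is absurd.

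Hence $\psi_+$ and $\psi_-$ are irreducible, real and $G$-invariant. If $a\neq0$, then they occur once in a real representation, so $\nu(\psi)=2$. By \eqref{FS}, the pair $(a_+,a_-)$ is one of the four in the table below.

The Schur functor of shape $(2,1)$ applied to $\chi$ gives a character $\pi$ of degree $n(n^2-1)/3$ which is contained in both $\chi_+\chi$ and $\chi_-\chi$. By Lemma \ref{graph}, the characters $\psi_+\chi$ and $\psi_-\chi$ have no common constituent outside $\{\chi,\psi_+,\psi_-\}$, and $\langle\psi_+\chi,\psi_-\rangle\leq1$. Therefore $\pi=m_0+m_1\chi+m_+\psi_++m_-\psi_-$ with
$$m_0\leq\min\{a_+,a_-\},\qquad m_1\leq\min\{\langle\chi_+,\chi^2\rangle,\langle\chi_-,\chi^2\rangle\},\qquad m_\pm\leq a_\mp+1.$$
This gives the following bounds, where the range of $n$ comes from $n\geq4$ and $\psi_-(1)\geq3$.
$$
\begin{array}{c|c|c|c}
(a_+,a_-)&\text{bounds for }(m_0,m_1,m_+,m_-)&\text{bound for }\pi(1)&\text{range}\\\hline
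(0,0)&(0,1,1,1)&n^2+n-1&n\geq4\\
(0,1)&(0,2,2,1)&(3n^2+3n-4)/2&n\geq5\\
(1,0)&(0,1,1,2)&(3n^2-n-2)/2&n\geq4\\
(1,3)&(1,6,4,2)&3n^2-3n-3&n\geq8
\end{array}
$$
The bound is smaller than $n(n^2-1)/3$ except in two cases. For $n=5$ in the second row, it exceeds $\pi(1)$ by $3$, while $\chi,\psi_+,\psi_-$ have degrees $5,14,5$. For $n=4$ in the third row, it exceeds $\pi(1)$ by $1$, while the degrees are $4,5,6$. Both cases are impossible.

\medskip
\textit{Step 4: if $\chi$ is not real, then $n=3$.} Suppose that $n\geq4$. We have $a=0$ and $\|\chi^2\|^2=1+\|\psi\|^2\in\{2,3\}$.

Assume first that $\psi=\psi_1+\psi_2$. In $\Gamma(\{1,\psi_1,\psi_2\},-)$, the vertex $\chi$ has degree $3$. Hence
$$\psi_i\chi=\chi+\rho_i+(\text{a combination of }\psi_1,\psi_2),$$
where each $\rho_i$ is zero or an irreducible character other than $\chi,\psi_1,\psi_2$, and $\langle\rho_1,\rho_2\rangle=0$. The character $\chi^2$ has three constituents, and $\chi^2\bar\chi=\chi+\psi\chi$. So one of these constituents, say $\rho$, satisfies $\rho\bar\chi=\chi+m_1\psi_1+m_2\psi_2$.

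We have $\rho\neq\psi_i$, since otherwise complex conjugation shows that $\psi_i\chi$ does not contain $\chi$. Thus $m_i=\langle\psi_i\chi,\rho\rangle=\langle\rho_i,\rho\rangle$. As $\rho(1)>1$, we may assume that $\rho=\rho_1$ and $\rho\bar\chi=\chi+\psi_1$. Then $\psi_1(1)=n(\rho(1)-1)$, so $\rho(1)\leq n$ and $\psi_2(1)\equiv-1\pmod n$. In particular $\psi_1$ is $G$-invariant, and
$$\psi_1\chi=\chi+\rho+u\psi_1+v\psi_2$$
with $v\leq1$. Degrees modulo $n$ give $\rho(1)\equiv v$, so $\rho(1)=n$ and $v=0$. Then $(n-u)n(n-1)=2n$, contrary to $n\geq4$.

Hence $\psi$, $\chi_+$ and $\chi_-$ are irreducible and $G$-invariant. Put $\xi_\pm:=\chi_\pm\bar\chi-\chi$. Then
$$\psi\chi=\chi+\xi_++\xi_-,\qquad\xi_\pm(1)=n(n\pm2)(n\mp1)/2>\psi(1).$$
By Lemma \ref{graph}, $\psi\chi$ has at most three constituents other than $\psi$, each occurring once. Also $\langle\xi_\pm,\psi\rangle=\langle\chi_\pm,\psi\chi\rangle\leq1$. So each of $\xi_\pm$ is irreducible, or the sum of $\psi$ and an irreducible character.

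If $\psi$ occurs in $\xi_+$ or $\xi_-$, then $\chi_+$ or $\chi_-$ occurs in $\psi\chi$. In that case one of $\xi_\pm(1)$ equals one of $\chi_\pm(1)$ or $\chi_\pm(1)+\psi(1)$. For $n\geq5$, both $\xi_\pm(1)$ are larger than these four numbers. For $n=4$, we have $\{36,20\}\cap\{10,6,25,21\}=\emptyset$. Therefore $\xi_\pm$ are irreducible, and $\langle\chi\bar\chi_\pm,\bar\chi_\pm\rangle=0$.

Now $\bar\chi\xi_+=\psi+\eta_++\eta_-$, where
$$\eta_+:=\chi_+\bar\chi_+-1-\psi,\qquad\eta_-:=\chi_+\bar\chi_--\psi$$
are characters of degrees $n^2(n+3)(n-1)/4$ and $(n^2-1)(n^2-4)/4$. Neither contains $\chi$, because $\xi_+$ does not occur in $\chi^2$. Each contains $\xi_+$ and $\xi_-$ at most once, by Lemma \ref{square} (a) for $\phi=\bar\chi_\pm$. For $n\geq5$, both degrees exceed $\xi_+(1)+\xi_-(1)=n^3-2n$. For $n=4$, they are $84$ and $45$, while $\xi_\pm(1)=36,20$. So each of $\eta_\pm$ has a constituent outside $J':=\{\chi,\xi_+,\xi_-\}$. Thus $\psi$ and $\xi_+$ are adjacent vertices of degree $\geq3$ in $\Gamma(-,J')$, contrary to Lemma \ref{graph}.

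\medskip
\textit{Step 5: the case $n=3$.} By the classification of finite linear groups of degree three \cite{Bl}, $L$ is $\mathrm{PSL}_2(7)$ or $\mathfrak{A}_5$. For $\mathrm{PSL}_2(7)$, we have $\chi^2=\bar\chi+\chi_+$ with $\chi_+$ real. So $\bar\chi$ occurs in both $\chi\chi$ and $\chi_+\chi$, contrary to Lemma \ref{square} (b).

Let $L=\mathfrak{A}_5$, so that $p\geq7$. If $p\equiv\pm2\pmod5$, then the Frobenius twist of $\chi$ is the other character $\chi'$ of degree $3$, which therefore also occurs in $k\otimes V$. Replace $W$ by a summand affording $\chi+\chi'$. The characters of degrees $1$ and $5$ are both adjacent to $\chi$ and $\chi'$, contrary to Lemma \ref{graph}.

If $p\equiv\pm1\pmod5$, we follow the method of \cite{H}. The group $L\times\{\pm1\}$ acts on $W$ as the reflection group of type $H_3$, whose order is prime to $p$. Its coinvariant algebra $\mathcal{C}$ is a complete intersection. It affords the regular representation, its socle affords the determinant, and it contains $W$ only in degrees $1,5,9$ (see \cite{LT}; these facts are unchanged in characteristic prime to the group order).

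The $p$-th powers of the elements of $W$ span a copy of $W$ in degree $p\geq11$, so they vanish in $\mathcal{C}$. Thus $\mathcal{C}\rtimes L$ is a quotient of $kN$. It is symmetric, since $L$ acts trivially on the socle of $\mathcal{C}$, and its Cartan matrix is $(2\phi(1)\phi'(1))_{\phi,\phi'\in\Irr L}$. Hence the Euler form vanishes at the $G$-invariant class $3\cdot1_L-\chi$. By Lemma \ref{inv} (b), a positive multiple of this class is the class of a two-term presilting complex $T$. Over a symmetric algebra, $\Hom(T,T[-1])\cong DE(T,T)=0$. So the Euler form at $[T]$ equals $\dim\End(T)>0$, a contradiction.
\end{proof}

\subsection{The classification}

We use standard facts on coprime action and on $p$-solvable groups from \cite[Chapters 5 and 6]{Go}.

\begin{thm}\label{mainA}
Let $G$ be a $p$-solvable group with $p$-hyperfocal subgroup $R$. Then $kG$ is $\tau$-tilting finite if and only if $R$ is cyclic, or $p=2$ and $R$ is isomorphic to $C_2\times C_2$ or $Q_8$.
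\end{thm}
\begin{proof}
By Theorem \ref{known} (d), only necessity needs proof. Assume that $kG$ is $\tau$-tilting finite. Passing to $G/O_{p'}(G)$ does not change $R$, so we may assume that $O_{p'}(G)=1$. Put $P:=O_p(G)$, and write $M:=O_{p,p'}(G)=P\rtimes K_0$. Let
$$Q:=[P,K_0],\qquad N:=Q\rtimes K_0=O^p(M)\trianglelefteq G,\qquad V:=Q/\Phi(Q).$$
By the Hall--Higman lemma, $C_G(P)\leq P$ and $C_{G/P}(M/P)\leq M/P$. Hence $K_0$ acts faithfully on $Q$ and on $V$. It has no nonzero fixed vector in $V$, because $Q=[Q,K_0]$.

Let $U$ be a composition factor of the $\mathbb{F}_pG$-module $V$. The image of $K_0$ in $G/C_G(U)$ is a nontrivial normal subgroup. Take a minimal normal subgroup $L$ of $G/C_G(U)$ inside it, and let $K$ be the preimage of $L$ in $K_0$. Then $Q\rtimes K$ is normal in $G$, and $L$ has no nonzero fixed vector in $U$. So Section 3 applies to $Q\rtimes K$ and $W=k\otimes U$. By Proposition \ref{simple}, $L$ is abelian. By Proposition \ref{abelian}, $\dim U=1$, or $p=2$ and $\dim U=2$. In both cases $K_0$ acts on $U$ through a cyclic group.

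Since $V$ is a faithful semisimple $K_0$-module, it follows that $K_0$ is abelian. Applying Proposition \ref{abelian} to $N$ and $W=k\otimes V$, we get $\dim V\leq1$, or $p=2$ and $\dim V=2$.

If $\dim V\leq1$, then $Q$ is cyclic and $[G,N]\leq C_N(V)=Q$. So $G$ centralizes $M/P$. Hence $G=M$ and $R=Q$.

Let $p=2$ and $\dim V=2$. Then $K_0\cong C_3$ and $(G:M)\leq2$, so $R=Q$ again. As $K_0$ acts irreducibly on $V$, the group $Q/[Q,Q]$ is homocyclic. If its exponent is at least $4$, then $N$ has a quotient $(C_4\times C_4)\rtimes C_3$. So $kN$ has a quotient $k[x,y]/(x,y)^3\rtimes C_3$, where $C_3$ acts on $x$ and $y$ by its two nontrivial characters. This contradicts Lemma \ref{cycle}. Thus $(Q:[Q,Q])=4$, so $Q$ is dihedral, semidihedral or generalized quaternion. Among these groups, only $C_2\times C_2$ and $Q_8$ have an automorphism of order $3$.
\end{proof}

\begin{cor}\label{wreath}
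Let $p\mid m$ and let $H$ be a $p'$-subgroup of $\mathfrak{S}_n$. Then $k[(\mathbb{Z}/m\mathbb{Z})^n\rtimes H]$ is $\tau$-tilting finite if and only if one of the following holds:
\begin{enumerate}
\item $H$ is trivial or is generated by a transposition.
\item $p=2$, $4\nmid m$, and $H$ is generated by a $3$-cycle.
\end{enumerate}
\end{cor}
\begin{proof}
Let $p^l$ be the $p$-part of $m$, and let $o$ be the number of orbits of $H$ on $\{1,\dots,n\}$. Then $R=[(\mathbb{Z}/p^l\mathbb{Z})^n,H]\cong(\mathbb{Z}/p^l\mathbb{Z})^{n-o}$, and Theorem \ref{mainA} applies.
\end{proof}

\section{$\tau$-Tilting finiteness of $k\SU_3(q)$}

In this section, $q$ is a prime power such that
\begin{equation}\label{hyp}
3\nmid q+1,\quad\text{and either}\quad p\geq5,\ p\mid q+1\quad\text{or}\quad p=2,\ 4\mid q+1.
\end{equation}
The group $G:=\SU_3(q)\cong\mathrm{PGU}_3(q)$ is simple with trivial Schur multiplier, so $H^1(G,k)=H^2(G,k)=0$. We work with right modules.

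\subsection{The principal block}

Let $B$ now denote a Borel subgroup of $G$. We identify its torus $\{\mathrm{diag}(y,y^{q-1},y^{-q})\}$ with $\mathbb{F}_{q^2}^\times$. Let $C=\langle c\rangle$ be the Sylow $p$-subgroup of this torus, so that $B/O_{p'}(B)\cong C$ and $|C|\geq5$. We use the following known facts.

\begin{enumerate}[label=(U\arabic*)]
\item The principal block has three simple modules $S_1=k$, $S_2$ and $S_3$, of dimensions $1$, $q^2-q$ and $(q-1)(q^2-q+1)$. The three unipotent characters have decomposition numbers $(1,0,0)$, $(0,1,0)$ and $(1,2,1)$. The other irreducible characters of the block have degree $q^2-q+1$, $q(q^2-q+1)$, $(q-1)(q^2-q+1)$ or $q^3+1$. Their decomposition numbers are $(1,1,0)$, $(1,1,1)$, $(0,0,1)$ and $(2,2,1)$, respectively (\cite{Ge,OW,Hi}).
\item The module $Y:=\Ind_B^Gk$ is uniserial with factors $S_1,S_2,S_3,S_2,S_1$ (\cite[Theorem 4.1]{Hi}).
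\item Let $x:=c^{q-1}$ and $g:=\mathrm{diag}(x,x^{-2},x)$. The class of $g$ has $q^2(q^2-q+1)$ elements. For a linear character $\vartheta$ of $C$, inflated to $B$, the constituent of $\Ind_B^G\vartheta$ of largest degree is as follows (\cite{SF}):
$$
\begin{array}{c|c|c}
&\text{degree}&\text{value at }g\\\hline
\vartheta=1&q^3&q\\
\vartheta\neq1=\vartheta^{q+1}&q(q^2-q+1)&(q-1)\vartheta(c)+q\vartheta(x)\\
\vartheta^{q+1}\neq1&q^3+1&(q+1)\vartheta(x)
\end{array}
$$
\end{enumerate}

Let $A$ be the basic algebra of the principal block, with primitive idempotents $e_1,e_2,e_3$. Put $P_i:=e_iA$ and $A_{ij}:=e_iAe_j$. An arrow from $i$ to $j$ is an element of $A_{ij}$, and $A_{ij}$ acts as $\Hom(P_j,P_i)$ by left multiplication. The $S_i$ have distinct dimensions, so they are self-dual. Hence $A$ has an anti-automorphism fixing each $e_i$.

\begin{lem}\label{structure}
The quiver of $A$ has exactly one arrow in each direction between $1$ and $2$, and between $2$ and $3$. For any choice of such arrows
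$$a\in A_{12},\quad a^*\in A_{21},\quad b\in A_{23},\quad b^*\in A_{32},$$
we have $\rad P_1=aA$, and $P_2/a^*A$ is uniserial with basis $e_2,\ b,\ bb^*,\ bb^*a^*,\ bb^*a^*a$.
\end{lem}
\begin{proof}
The projective module $P:=\Ind_{O_{p'}(B)}^Gk$ has a commuting free action of $C$, and $P/(c-1)P\cong Y$. A simple quotient of $P$ has a nonzero $O_{p'}(B)$-fixed vector, hence a nonzero $B$-fixed vector, and so it is $k$ by (U2). Since $\dim\Hom(P,k)=1$, the module $P$ is the projective cover of $k$.

The submodule $(c-1)P$ has top $k$, and $H^1(G,k)=0$. So $\rad P$ has top $S_2$ by (U2). Thus there is exactly one arrow $a$ starting at $1$. Dually, there is exactly one arrow $a^*$ ending at $1$, and $0\to S_1\to P_1\xrightarrow{a^*}P_2$ is a minimal injective copresentation.

Put $M:=P_2/a^*A\cong\Omega^{-2}S_1$. By (U1) and Brauer reciprocity, only the unipotent characters contribute to $[P_2]-[P_1]$. Hence the composition multiplicities of $M$ are
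$$[P_2]-[P_1]+[S_1]=(0,1,0)+(1,2,1)=(1,3,1).$$
Regard $Y':=\rad Y$ as an $A$-module. It is uniserial with factors $S_2,S_3,S_2,S_1$, and multiplication by $a^*$ maps $(\rad^2Y')e_2$ onto $Y'e_1$. So $Y'$ has a generator in $Y'e_2$ killed by $a^*$, and we obtain an exact sequence
$$0\to S_2\to M\to Y'\to0.$$
Since $\Hom(S_1,M)\cong H^2(G,k)=0$, the socle of $M$ is $S_2$. Therefore $M$ is uniserial with factors $S_2,S_3,S_2,S_1,S_2$. In particular there is exactly one arrow from $2$ to $3$, and dually one from $3$ to $2$. The description of the basis follows.
\end{proof}

Put $z:=aa^*$ and $s:=a^*a$. Lemma \ref{structure} and its mirror image give
\begin{equation}\label{gen}
A_{12}=aA_{22},\qquad A_{13}=aA_{23},\qquad A_{21}=A_{22}a^*,\qquad A_{12}=A_{11}a+k\,abb^*.
\end{equation}
They also give $A_{23}=kb+a^*A_{13}=kb+sA_{23}$, and hence
\begin{equation}\label{gen2}
A_{23}=k[s]b,\qquad A_{13}=k[z]ab.
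\end{equation}

\begin{lem}\label{center}
There is a central element $\zeta\in\rad A$ such that $s^2b\in\zeta A$.
\end{lem}
\begin{proof}
Let $\mathcal{O}$ be the valuation ring of a splitting $p$-modular system with residue field $k$. Let $e\in\mathcal{O}G$ be a primitive idempotent belonging to $S_3$. The module $(\Ind_{O_{p'}(B)}^G\mathcal{O})e$ is free over $\mathcal{O}C$ of rank $[Y:S_3]=1$, and its reduction is $A_{13}$. So the class sum of $g$ acts on it as an element $\omega\in\mathcal{O}C$.

By (U1), $\vartheta(\omega)$ is the value at this class sum of the central character of the constituent in (U3). In the three cases of (U3), this value is
$$q^2-q+1,\qquad q(q-1)\vartheta(c)+q^2\vartheta(x),\qquad q^2\vartheta(x).$$
Writing $y_p$ for the $p$-part of $y$, we conclude that
$$\omega=q^2x+qc\sum_{y\in\mathbb{F}_q^\times}y_p-\sum_{y\in\mathbb{F}_{q^2}^\times}y_p.$$

Pass to $kC=k[u]/(u^{|C|})$, where $u:=c-1$. The last sum is divisible by $u^{|C|-1}$, hence by $u^3$. If $p\geq5$, then
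$$\omega\equiv c^{-2}+2c\equiv3+3u^2\pmod{u^3}.$$
If $p=2$, then the first sum is $u^{|C|/2}$, where $|C|\geq8$. Since $(q-1)/2$ is odd, we get
$$\omega\equiv(1+u^2)^{(q-1)/2}\equiv1+u^2\pmod{u^3}.$$
Subtracting a scalar from the class sum, we obtain a central element $\zeta\in\rad A$ such that $\dim A_{13}/\zeta A_{13}=2$.

By \eqref{gen2}, $\zeta b=h(s)b$ for a polynomial $h$. Then $\zeta$ acts on $A_{13}\cong k[z]/(z^{|C|})$ as $h(z)$. So $h$ vanishes to order exactly two at $0$, and $s^2b\in\zeta A$.
\end{proof}

\subsection{Covering the Grothendieck group by $g$-cones}

\begin{lem}\label{defect}
Let $X,Y,Z$ be two-term complexes over an algebra. Assume that $\dim E(X,Y)\leq1$, and that $E$ vanishes on the other eight ordered pairs from $X,Y,Z$. Then the cone spanned by $[X],[Y],[Z]$ is contained in the union of at most two $g$-cones.
\end{lem}
\begin{proof}
We may assume that $E(X,Y)=k\xi\neq0$. Take a triangle $Y\to U\to X\xrightarrow{\xi}Y[1]$. Then $U$ is two-term and $[U]=[X]+[Y]$. The maps $\End(X)\to E(X,Y)$ and $\End(Y)\to E(X,Y)$ given by $\xi$ are surjective. So the long exact sequences give $E(X,U)=E(U,Y)=0$. They also give
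$$E(U,X)=E(Y,U)=E(U,Z)=E(Z,U)=0,$$
and then $E(U,U)=0$. Thus $X\oplus U\oplus Z$ and $U\oplus Y\oplus Z$ are presilting.
\end{proof}

\begin{prop}\label{block}
The principal block of $kG$ is $\tau$-tilting finite.
\end{prop}
\begin{proof}
By Theorem \ref{known} (c), we may replace $A$ by its quotient by the ideal generated by the radical of its center. This quotient keeps the anti-automorphism, the equalities \eqref{gen} and \eqref{gen2}, and the spanning statements of Lemma \ref{structure}. By Lemma \ref{center}, we now also have
$$A_{23}=kb+k\,sb,\qquad A_{13}=k\,ab+k\,zab,\qquad s^2b=0,\qquad z^2ab=0.$$

Consider the following complexes. We list their classes in the basis $[P_1],[P_2],[P_3]$. By \eqref{E}, $E(X_i,Y)$ is the cokernel of the map in the last column, where $N_j:=(H^0Y)e_j$.
$$
\begin{array}{l|c|l}
X_1=(P_1\xrightarrow{a^*}P_2)&(-1,1,0)&N_2\to N_1,\ v\mapsto va^*\\
X_2=(P_3\xrightarrow{b}P_2)&(0,1,-1)&N_2\to N_3,\ v\mapsto vb\\
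X_3=(P_1\oplus P_3\xrightarrow{(a^*\ b)}P_2)&(-1,1,-1)&N_2\to N_1\oplus N_3,\ v\mapsto(va^*,vb)\\
X_4=(P_3\oplus P_3\xrightarrow{(b\ \,sb)}P_2)&(0,1,-2)&N_2\to N_3\oplus N_3,\ v\mapsto(vb,vsb)\\
X_5=(P_2\xrightarrow{a}P_1)&(1,-1,0)&N_1\to N_2,\ v\mapsto va\\
X_6=(P_3\xrightarrow{ab}P_1)&(1,0,-1)&N_1\to N_3,\ v\mapsto vab
\end{array}
$$
Moreover, $E(P_j,Y)=0$, $E(P_j[1],Y)=N_j$ and $E(-,P_j[1])=0$.

We work orthant by orthant, as in \cite{Ao}. The cones spanned by the following triples subdivide the indicated orthants of $\mathbb{R}^3$.
$$
\begin{array}{c|l}
(+,+,+)&(P_1,P_2,P_3)\\\hline
(-,+,-)&(P_2,X_1,X_2),\ (X_1,X_2,X_3),\ (X_2,X_4,X_3),\\
&(X_4,P_3[1],X_3),\ (P_3[1],P_1[1],X_3),\ (P_1[1],X_1,X_3)\\\hline
(+,-,-)&(P_1,X_5,X_6),\ (X_5,X_6,P_3[1]),\ (X_5,P_2[1],P_3[1])\\\hline
(+,+,-)&(P_1,P_2,X_2),\ (P_1,X_2,X_6),\ (X_2,X_4,X_6),\ (X_4,X_6,P_3[1])
\end{array}
$$
We claim that $E(X,Y)=0$ whenever $X$ and $Y$ lie in a common triple, except possibly for
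\begin{equation}\label{exc}
E(X_5,P_1),\qquad E(P_1[1],X_1),\qquad E(X_3,X_2),\qquad E(P_3[1],X_6),
\end{equation}
and that these four spaces have dimension at most one.

By \eqref{gen} and \eqref{gen2}, we have $E(X_1,Y)=E(X_2,Y)=0$ when $H^0Y$ is a quotient of $P_2$. In this case, $E(X_3,Y)$ is a quotient of $N_3$. Likewise, $E(X_2,Y)=E(X_6,Y)=0$ when $H^0Y$ is a quotient of $P_1$. We check the remaining pairs according to $Y$.
\begin{itemize}[itemsep=0pt,parsep=0pt]
\item $Y=P_1$. The space $E(X_5,P_1)=A_{12}/A_{11}a$ is spanned by $abb^*$.
\item $Y=X_1$. Here $N_1$ is spanned by $bb^*a^*$ and $N_3$ by $b$, so $\dim E(P_1[1],X_1)\leq1$. The map for $X_3$ sends $e_2$ to $(0,b)$ and $bb^*$ to $(bb^*a^*,bb^*b)$. Hence $E(X_3,X_1)=0$.
\item $Y=X_2$. Here $N_3$ is spanned by $sb$, so $\dim E(X_3,X_2)\leq1$. The map for $X_4$ sends $e_2$ to $(0,sb)$ and $s$ to $(sb,0)$. The map for $X_6$ sends $a^*$ to $sb$. Hence $E(X_4,X_2)=E(X_6,X_2)=0$.
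\item $Y=X_3$. Here $N_1=N_3=0$. So $E(X,X_3)=0$ for $X=X_3,X_4,P_1[1],P_3[1]$.
\item $Y=X_4$. Here $N_3=0$. So $E(X,X_4)=0$ for $X=X_3,X_4,X_6,P_3[1]$.
\item $Y=X_5$. Here $N_2=N_3=0$. So $E(X,X_5)=0$ for $X=X_5,P_2[1],P_3[1]$.
\item $Y=X_6$. Here $N_3$ is spanned by $zab$, so $\dim E(P_3[1],X_6)\leq1$. We have $N_2=N_1a$ by \eqref{gen}. The map for $X_4$ sends $a$ to $(0,zab)$ and $za$ to $(zab,0)$. Hence $E(X_5,X_6)=E(X_4,X_6)=0$.
\end{itemize}
This proves the claim.

No triple contains two of the pairs in \eqref{exc}. By Lemma \ref{defect}, the four orthants above are covered by $g$-cones. The duality $\Hom_A(-,A)[1]$, followed by the anti-automorphism, preserves two-term presilting complexes and negates their classes. So the other four orthants are covered too, and Theorem \ref{known} (b) completes the proof.
\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{mainB}
Assume \eqref{hyp}. Then $k\SU_3(q)$ is $\tau$-tilting finite, and the $p$-hyperfocal subgroup of $\SU_3(q)$ contains $C_m\times C_m$, where $m\geq4$ is the $p$-part of $q+1$. In particular, Conjecture \ref{conj} fails for every prime $p\neq3$.
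\end{thm}
\begin{proof}
As $3\nmid q+1$, we have $\widetilde{G}:=\GU_3(q)=Z\times G$ with $Z$ cyclic of order $q+1$. It suffices to prove that $k\widetilde{G}$ is $\tau$-tilting finite. This algebra is the product of the Brou\'e--Michel factors $k\widetilde{G}e_t$, where $t$ runs over the classes of semisimple $p'$-elements of the dual group, which is again $\GU_3(q)$.

If $t$ is central, then $k\widetilde{G}e_t$ is isomorphic to the principal block of $k\widetilde{G}$. This is the tensor product of $kO_p(Z)$ and the principal block of $kG$. It is $\tau$-tilting finite by Proposition \ref{block} and Theorem \ref{known} (c).

If $t$ is not central, then its centralizer is a proper Levi subgroup. By the theorem of Bonnaf\'e and Rouquier \cite{BR}, $k\widetilde{G}e_t$ is Morita equivalent to a direct factor of $kL$, where $L$ is the dual Levi subgroup. The group $L$ is abelian or isomorphic to $\GU_2(q)\times\GU_1(q)$. Its $p$-hyperfocal subgroup therefore embeds in $\SU_2(q)$, so it is cyclic or generalized quaternion. Hence $kL$ is $\tau$-tilting finite by Theorem \ref{known} (d).

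Since $G$ is simple, its $p$-hyperfocal subgroup is a Sylow $p$-subgroup. The group $G$ contains a torus $C_{q+1}\times C_{q+1}$, while no group listed in Conjecture \ref{conj} contains $C_m\times C_m$ with $m\geq4$. Finally, for $p\neq3$, Dirichlet's theorem gives infinitely many primes $q$ with $q\equiv-1\pmod{4p}$ and $q\equiv1\pmod3$.
\end{proof}

\begin{cor}\label{derived}
Assume \eqref{hyp} with $p\geq5$, and let $m$ be the $p$-part of $q+1$. The principal block of $k\SU_3(q)$ is $\tau$-tilting finite, and it is derived equivalent to the $\tau$-tilting infinite block $k[(C_m\times C_m)\rtimes\mathfrak{S}_3]$. Here $\mathfrak{S}_3$ permutes the coordinates of $C_m\times C_m=\{(x,y,z)\in C_m^3\mid xyz=1\}$.
\end{cor}
\begin{proof}
Kunugi and Waki \cite{KW} proved that, for $p>3$ dividing $q+1$, the principal block of $k\SU_3(q)$ is derived equivalent to the principal block of the normalizer of a Sylow $p$-subgroup. This normalizer is $(C_{q+1}\times C_{q+1})\rtimes\mathfrak{S}_3$, and its principal block is $k[(C_m\times C_m)\rtimes\mathfrak{S}_3]$. The latter group is solvable with $p$-hyperfocal subgroup $C_m\times C_m$. The assertion follows from Proposition \ref{block} and Theorem \ref{mainA}.
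\end{proof}

\end{document}
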